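# Inclusive $\bar B\to X_s\ell^+\ell^-$: Lepton radiation beyond the collinear logarithm for all angular observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon radiation off the leptons has so far been included analytically in the angular distribution of $\bar B\to X_s\ell^+\ell^-$ only through the term $\alpha\ln(m_b^2/m_\ell^2)$, at lowest order in QCD. We compute the complete leptonic ${\cal O}(\alpha)$ correction for light leptons, including wide-angle photons and all non-logarithmic terms. The result is a closed-form kernel for every angular moment. It acts on an arbitrary hadronic tensor and therefore holds to all orders in QCD. We also resum the photonic mass logarithms at next-to-leading logarithmic accuracy. The new terms are large. With tree-level hadronic input, they reduce the QED correction to the transverse observable $H_T$ at low $q^2$ by about 60% for muons and 25% for electrons. Both shifts exceed the total uncertainty of the current predictions.

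## 1 Introduction

The tensions seen in exclusive $b\to s\ell^+\ell^-$ decays call for a test with different hadronic uncertainties, and the inclusive mode provides one. Its distribution in the dilepton mass and the lepton angle contains three observables, $H_T$, $H_L$ and $H_A$, which depend on different combinations of Wilson coefficients [1]. Their measurement is a goal of Belle II.

Huber, Hurth and Lunghi [2] showed that collinear photons distort this distribution strongly. In the window $1<q^2<6\ {\rm GeV}^2$, the term $\alpha\ln(m_b^2/m_\ell^2)$ raises $H_T$ by about 70% for electrons and 30% for muons. A correction of this size needs to be known beyond its leading logarithm. The present status is as follows.

- The collinear logarithm was obtained for the $q^2$ spectrum in [3], for the forward-backward asymmetry in [4], and for the double differential rate in [2]. Non-logarithmic terms were given in [3] for the $|C_9|^2$ part of the spectrum, but not for the angular observables. The updated $B$-factory predictions [5, 6] still use single collinear emission.
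- The triple differential rate without photons is known at ${\cal O}(\alpha_s)$ [7], and for the $V-A$ current at higher orders [8]. The formulas of [2] assume two-body quark kinematics and cannot be applied to it.
- For exclusive modes, radiator functions were used in [9]. The ${\cal O}(\alpha)$ corrections to $\bar B\to\bar K\ell^+\ell^-$ were computed in a meson effective theory in [10], and higher moments were proposed as a probe of QED in [11]. The complete ${\cal O}(\alpha)$ correction to the inclusive $b\to c\ell\nu$ width and electron-energy moments is given in [12].
- The separation into a hadronic tensor and a radiating leptonic tensor is standard in the Drell–Yan process. Analytic ${\cal O}(\alpha)$ angular coefficients were recently obtained there for leptons recombined with all final-state photons [13]. For the bare leptons considered here, the dilepton frame recoils against the photon and infinitely many moments appear.

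In this article we obtain the full leptonic ${\cal O}(\alpha)$ correction for bare leptons, for any hadronic tensor and any angular weight. The emission amplitudes and splitting functions that we start from are well known. The new results are the angular kernels (3.10)–(3.12), the master formulas of section 4, and the resummed expression (5.4).

Section 2 fixes the observables and the class of corrections. Section 3 contains the ${\cal O}(\alpha)$ calculation, section 4 the master formulas, and section 5 the resummation. Numerical consequences follow in section 6, and section 7 concludes. An appendix documents the numerical integrals.

## 2 Definition of the observables

Let $p_\pm$ be the momenta of $\ell^\pm$, and let $q=p_++p_-$ and $v=p_B/M_B$. As in [2], all photons are counted with the hadronic system. An event is described by $q^2$, by the rapidity $y\ge0$ with $\cosh y=v\cdot q/\sqrt{q^2}$, and by the cosine $z$ of the angle between the $\ell^+$ and the $B$ meson in the $q$ rest frame. We consider weighted rates
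$$
\Gamma[W]=\int d\Gamma\;W(q^2,y,z),\tag{2.1}
$$
where $W$ is supported at $q^2\gg m_\ell^2$. Terms that vanish as a power of $m_\ell$ are dropped throughout. A hadronic mass cut can be included in $W$, since $M_X^2=M_B^2+q^2-2M_B\sqrt{q^2}\cosh y$.

The observables $H_I(q^2)$ of [2] are the $q^2$ distributions with weights
$$
W_T=\tfrac23+\tfrac{10}3P_2(z),\quad W_L=1-W_T,\quad W_A=\tfrac43\,{\rm sign}(z),\quad W_n=P_n(z)\ \ (n\ge3).\tag{2.2}
$$

The leptons are produced by vector and axial currents. We denote the momentum carried by the current by $Q$ and set $\cosh Y=v\cdot Q/\sqrt{Q^2}$. Without radiation off the leptons one has $Q=q$ and [1]
$$
\frac{d^3\Gamma_0}{dQ^2\,dY\,dz}\equiv w(z)=\frac38\Big[(1+z^2)h_T+2z\,h_A+2(1-z^2)h_L\Big].\tag{2.3}
$$
The functions $h_I(Q^2,Y)$ are left arbitrary. They may contain QCD corrections, power corrections and charm resonances. We write $H_I^{(0)}=\int dY\,h_I$.

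The ${\cal O}(\alpha)$ corrections fall into three gauge-invariant classes.

1. Photons attached only to quarks, and vacuum polarisation, change the $h_I$ but not the form of (2.3).
2. Photons attached only to the outgoing leptons produce all the collinear logarithms. This class is the subject of this article.
3. Quark–lepton interference has three vertices on the lepton trace. By charge conjugation it is odd in $z$ if the two currents are both vector or both axial, and even otherwise.

The parity pattern of the third class is opposite to that of the lowest order. Interference therefore does not change the coefficients of $|C_7|^2$, $C_7C_9$, $|C_9|^2$ and $|C_{10}|^2$ in $H_{T,L}$, nor those of $C_7C_{10}$ and $C_9C_{10}$ in $H_A$. It generates the complementary products, which we do not compute.

## 3 Leptonic ${\cal O}(\alpha)$ corrections to the differential decay rate

### 3.1 Kinematics

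Let $k$ be the photon momentum, so that $Q=q+k$, and define
$$
x=\frac{q^2}{Q^2}=e^{-2\eta},\qquad L=\ln\frac{q^2}{m_\ell^2}.
$$
The rest frames of $Q$ and $q$ are related by a boost of rapidity $\eta$ along the photon direction, which we take as polar axis. Let $u$ and $u'$ be the polar cosines of the $B$ meson in these two frames. For any cosine $a$ we write $a_\perp=\sqrt{1-a^2}$. Boosting $v$ gives
$$
\begin{aligned}
\cosh y&=\cosh Y\cosh\eta+u\sinh Y\sinh\eta,\\
u'\sinh y&=\cosh Y\sinh\eta+u\sinh Y\cosh\eta,\\
u'_\perp\sinh y&=u_\perp\sinh Y.
\end{aligned}\tag{3.1}
$$

In the $q$ frame, let the $\ell^+$ have polar cosine $c=1-2t$ and azimuth $\phi$ relative to the $B$ meson. Then
$$
z=c\,u'+c_\perp u'_\perp\cos\phi.\tag{3.2}
$$
In the $Q$ frame, let the leptons have energies $x_\pm\sqrt{Q^2}/2$ and cosines $z_\pm$ with respect to the $B$ meson. With $\bar t=1-t$, the inverse boost gives
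$$
x_+=x\bar t+t,\qquad x_-=xt+\bar t,\qquad x_+z_+=(x\bar t-t)\,u+\sqrt x\,c_\perp u_\perp\cos\phi.\tag{3.3}
$$
The advantage of these variables is that $q^2$, $y$ and $u'$ do not depend on $t$ or $\phi$. The lepton angles can therefore be integrated first.

### 3.2 Matrix element

Consider massless leptons and a left-handed current. For one photon helicity, the reference momentum $p_-$ removes the emission from the $\ell^-$. Up to a phase, the leptonic current is then
$$
J^\mu=\sqrt2\,e\,\frac{\langle p_-|\gamma^\mu\,(\gamma\cdot Q)|p_-\rangle}{\langle p_-k\rangle\langle kp_+\rangle}.
$$
The vectors $\tilde p_-=p_-/x_-$ and $\tilde p_+=Q-\tilde p_-$ are light-like, and the numerator equals $x_-\langle\tilde p_-|\gamma^\mu|\tilde p_+]\,\langle\tilde p_+\tilde p_-\rangle$. Hence $J^\mu J^{\nu*}$ is the Born tensor along the $\ell^-$ direction, multiplied by $2e^2x_-^2/[Q^2(1-x_+)(1-x_-)]$. The other photon helicity gives the Born tensor along the $\ell^+$ direction, with $x_+^2$ in place of $x_-^2$. The same holds for a right-handed current. This is the familiar structure of final-state radiation [14].

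The ratio of three-body to two-body phase space is $Q^2dx_+dx_-/(16\pi^2)$, times an average over orientations. Moreover, $dx_+dx_-=(1-x)\,dx\,dt$ and $(1-x_+)(1-x_-)=(1-x)^2t\bar t$. Contraction with the hadronic tensor yields
$$
d\Gamma_{\rm real}=\frac{\alpha}{2\pi}\,dQ^2\,dY\,\frac{dx}{1-x}\,du\,\frac{dt}{t\bar t}\,\frac{d\phi}{2\pi}\,\Big[x_+^2\,w(z_+)+x_-^2\,w(-z_-)\Big].\tag{3.4}
$$

The lepton mass matters only when $t$ or $\bar t$ is of order $t_0=m_\ell^2/q^2$. Near $t=0$ one has $z=u'$ and $z_+=-z_-=u$. The quasi-collinear emission probability [15] amounts there to the replacement
$$
\frac{1+x^2}{t}\ \to\ \Big[\frac{1+x^2}{t}-\frac{2x\,t_0}{t^2}\Big]\theta(t-t_0),\tag{3.5}
$$
whose second term integrates to $-2x$. The region near $t=1$ is analogous.

Virtual photons and soft photons with $1-x<\epsilon$ multiply (2.3) by the standard angle-independent factor $1+\alpha V/\pi$ [14], where
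$$
V=\Big(\ln\frac{Q^2}{m_\ell^2}-1\Big)\Big(2\ln\epsilon+\frac32\Big)+\frac{\pi^2}3-\frac12.
$$
We can thus write $\Gamma[W]=\Gamma_0[W]+\frac\alpha\pi\Gamma_1[W]$, with
$$
\Gamma_1[W]=\lim_{\epsilon\to0}\int dQ^2dY\,\bigg\{V\!\int_{-1}^1\!dz\,w(z)\,W(Q^2,Y,z)+\int_0^{1-\epsilon}\!\frac{dx}{1-x}\int_{-1}^1\!du\;R[W]\bigg\}.\tag{3.6}
$$
Inside $R[W]$ the weight is evaluated at $q^2=xQ^2$ and at the value of $y$ given by (3.1). We suppress these two arguments from now on.

### 3.3 Integration over the lepton angles

It suffices to treat weights of definite parity, $W(-z)=\sigma W(z)$. Let $w_\sigma$ be the part of $w$ with the same parity. The exchange of the two leptons, $t\to\bar t$ and $\phi\to\phi+\pi$, reverses $z$ and maps the second term of (3.4) onto the first. Therefore
$$
R[W]=\int_{t_0}^{1-t_0}\frac{dt}{t\bar t}\int\frac{d\phi}{2\pi}\;x_+^2\,w_\sigma(z_+)\,W(z)-2x\,w_\sigma(u)\,W(u').\tag{3.7}
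$$

Since $w$ is quadratic, (3.3) gives
$$
\begin{aligned}
x_+^2w_\sigma(z_+)={}&(x^2\bar t^{\,2}+\sigma t^2)\,w_\sigma(u)+(1+\sigma)\,x\,t\bar t\,\big[w_\sigma(u)-w_\sigma''P_2(u)\big]\\
&+\sqrt x\,(x\bar t-\sigma t)\,c_\perp u_\perp w_\sigma'(u)\cos\phi+\tfrac14\,x\,c_\perp^2u_\perp^2\,w_\sigma''\cos2\phi.
\end{aligned}\tag{3.8}
$$
For $W=P_n$, so that $\sigma=(-1)^n$, the addition theorem applied to (3.2) gives
$$
\int\frac{d\phi}{2\pi}\cos(m\phi)\,P_n(z)=\frac{(n-m)!}{(n+m)!}\,(c_\perp u'_\perp)^m\,P_n^{(m)}(c)\,P_n^{(m)}(u'),
$$
where $P_n^{(m)}$ is the $m$-th derivative.

The measure is $dt/(t\bar t)=2\,dc/c_\perp^2$. For $n\ge1$ the second term of (3.8) drops out by orthogonality, and three integrals remain:
$$
\begin{aligned}
\int_{t_0}^{1-t_0}dt\,\Big(x^2\frac{\bar t}t+\sigma\frac t{\bar t}\Big)P_n(c)&=(1+x^2)(L-2S_n),\\
2\int_{-1}^1dc\,(x\bar t-\sigma t)\,P_n'(c)&=2(1+x),\\
2\int_{-1}^1dc\,(1-c^2)\,P_n''(c)&=8\qquad(n\ {\rm even}).
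\end{aligned}\tag{3.9}
$$
Here $S_n=\sum_{j=1}^n1/j$. The first line uses $\int_0^1dt\,[1-P_n(1-2t)]/t=2S_n$. The other two follow by partial integration. For every $n\ge1$ we arrive at
$$
\boxed{\begin{aligned}
R[P_n]={}&\big[(1+x^2)(L-2S_n)-2x\big]\,w_\sigma(u)\,P_n(u')\\
&+\frac{2\sqrt x\,(1+x)}{n(n+1)}\,u_\perp u'_\perp\,w'_\sigma(u)\,P_n'(u')
+2x\,\frac{(n-2)!}{(n+2)!}\,(u_\perp u'_\perp)^2\,w''_\sigma\,P_n''(u').
\end{aligned}}\tag{3.10}
$$
The last term is absent for odd $n$. For $n=0$ only the first line of (3.8) contributes, and
$$
R[1]=(1+x^2)(L-1)\,w_+(u)-2x\,w_+''\,P_2(u).\tag{3.11}
$$

The approximation of [2] corresponds to keeping only $(1+x^2)\ln(m_b^2/m_\ell^2)\,w_\sigma(u)P_n(u')$. In (3.10) this logarithm is replaced by $\ln(q^2/m_\ell^2)-2S_n$, which is much smaller at low $q^2$.

### 3.4 General weights

The sum over moments can be carried out. We use the eigenvalue relation [16]
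$$
\int_{-1}^1dz\,\frac{P_n(a)-P_n(z)}{|a-z|}=2S_nP_n(a),
$$
and two consequences of Legendre's equation,
$$
\int_a^1P_n\,dz=\frac{a_\perp^2P_n'(a)}{n(n+1)},\qquad \int_a^1(z-a)P_n\,dz=\frac{(n-2)!}{(n+2)!}\,a_\perp^4P_n''(a).
$$
For any polynomial $W$ of parity $\sigma$ with vanishing $z$-average, (3.10) becomes
$$
\begin{aligned}
R[W]={}&w_\sigma(u)\bigg\{\big[(1+x^2)L-2x\big]W(u')-(1+x^2)\int_{-1}^1dz\,\frac{W(u')-W(z)}{|u'-z|}\bigg\}\\
&+2\sqrt x\,(1+x)\,w'_\sigma(u)\,\frac{u_\perp}{u'_\perp}\int_{u'}^1W\,dz+2x\,w''_\sigma\,\Big(\frac{u_\perp}{u'_\perp}\Big)^2\int_{u'}^1(z-u')\,W\,dz.
\end{aligned}\tag{3.12}
$$
Both (3.7) and (3.12) are continuous under bounded pointwise approximations of $W$ that converge, together with their first derivative, uniformly near $z=\pm u'$. The formula therefore extends to piecewise smooth weights such as ${\rm sign}(z)$ or bins in $z$. A step in $W$ produces only an integrable logarithm in $u'$. A non-zero $z$-average is treated with (3.11).

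As a check, set $x=1$ and $w=P_n$ in (3.10) and integrate over $u$. In units of $\int P_n^2\,du$, the three terms give $(2L-6)+4$ for $n=1$ and $(2L-8)+4+2$ for $n=2$. Both sums equal $2(L-1)$, as needed to cancel $\ln\epsilon$ in (3.6).

## 4 Master formulas for the observables

Without a cut on $y$, the integral over $u$ is also elementary. Define
$$
P(x)=\Big[\frac{1+x^2}{1-x}\Big]_+,\qquad (P\otimes H)(q^2)=\int_0^1\frac{dx}x\,P(x)\,H(q^2/x).
$$
We show below that, for $I=T,L,A$,
$$
H_I=H_I^{(0)}+\frac\alpha\pi\Big[(L-1)\,P\otimes H_I^{(0)}+\Big(\frac{\pi^2}3-\frac12\Big)H_I^{(0)}+\Delta_I\Big].\tag{4.1}
$$
The first two terms in the bracket form the known radiator for the mass spectrum [14]. The angular information is contained in
$$
\Delta_T=-\Delta_L=K_L-K_T,\qquad \Delta_A=-K_A,
$$
$$
K_I(q^2)=\int_0^1\frac{dx}{x(1-x)}\int dY\,\Big[(1+x^2)(L-1)\,a_I-b_I\Big]\,h_I(q^2/x,Y).\tag{4.2}
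$$
The functions $a_I$ and $b_I$ depend only on $\eta$ and $Y$. They vanish at $x=1$, so (4.2) needs no subtraction.

### 4.1 $H_T$ and $H_L$

With $\langle f\rangle=\frac12\int_{-1}^1f\,du$, define
$$
I_1=\langle u_\perp'^{\,2}\rangle,\qquad I_2=\langle u_\perp^2u_\perp'^{\,2}\rangle,\qquad I_3=\langle u\,u_\perp u'u'_\perp\rangle.
$$
The even part of (2.3) is $w_+=\frac12(h_T+h_L)+\frac14(h_T-2h_L)P_2$. Equations (3.10) and (3.11) then give
$$
\begin{aligned}
\int du\,R[1]={}&(1+x^2)(L-1)(h_T+h_L),\\
\int du\,R[P_2]={}&(h_T+h_L)\,\Lambda\,\big(1-\tfrac32I_1\big)\\
&+\big(\tfrac12h_T-h_L\big)\Big[\Lambda\big(\tfrac94I_2-\tfrac32I_1\big)+3\sqrt x\,(1+x)I_3+\tfrac34xI_2\Big],
\end{aligned}
$$
where $\Lambda=(1+x^2)(L-1)-2(1+x+x^2)$. Forming the combinations (2.2), we obtain (4.1) with
$$
\begin{aligned}
a_L&=4-\tfrac{15}2I_2,& b_L&=(1+x+x^2)\big(\tfrac{20}3-15I_2\big)+10\sqrt x\,(1+x)I_3+\tfrac52xI_2,\\
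a_T&=\tfrac12a_L-5+\tfrac{15}2I_1,\quad& b_T&=\tfrac12b_L-(1+x+x^2)(10-15I_1).
\end{aligned}\tag{4.3}
$$

By (3.1), each $I_j$ is the average of a polynomial in $u$ times
$$
\frac1{\sinh^2y}=\frac1{2\sinh Y\sinh\eta}\sum_\pm\frac{\pm\zeta_\pm}{1+\zeta_\pm u},\qquad \zeta_\pm=\frac{\sinh Y\sinh\eta}{\cosh Y\cosh\eta\mp1}.
$$
All three averages reduce to the single function
$$
\psi(\zeta)=\Big\langle\frac{u^2(1-u^2)}{1-\zeta^2u^2}\Big\rangle=\frac1{\zeta^4}\Big[1-\frac23\zeta^2-\frac{1-\zeta^2}{\zeta}\,{\rm artanh}\,\zeta\Big].
$$
With $\psi_\pm=\psi(\zeta_\pm)$ we find
$$
\begin{aligned}
I_1&=\frac{\sinh Y}{2\sinh\eta}\sum_\pm\pm\,\zeta_\pm\Big[\tfrac23+\zeta_\pm^2\psi_\pm\Big],\\
I_2&=\frac{\sinh Y}{2\sinh\eta}\sum_\pm\pm\,\zeta_\pm\Big[\tfrac23-(1-\zeta_\pm^2)\psi_\pm\Big],\\
I_3&=\frac1{2\sinh\eta}\sum_\pm\pm\,\zeta_\pm\psi_\pm\big[\sinh Y\cosh\eta-\zeta_\pm\cosh Y\sinh\eta\big].
\end{aligned}\tag{4.4}
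$$
At $x=1$ these equal $2/3$, $8/15$ and $2/15$, and all four functions in (4.3) vanish.

### 4.2 $H_A$

We insert $w_-=\frac34h_Au$ and $W_A$ into (3.12):
$$
\frac{R[W_A]}{h_A}=u\,{\rm sign}(u')\Big[(1+x^2)\Big(L-2\ln\frac{1+|u'|}{|u'|}\Big)-2x\Big]+2\sqrt x\,(1+x)\,\frac{u_\perp}{u'_\perp}\,(1-|u'|).\tag{4.5}
$$
Let $u_0=\tanh\eta/\tanh Y$. Equation (3.1) gives $u'/u'_\perp=(u+u_0)\cosh\eta/u_\perp$. Hence $\int du\,u\,{\rm sign}(u')=1-\min(u_0^2,1)$, and
$$
{\rm sign}(u')\ln\frac{1+|u'|}{|u'|}={\rm artanh}\,u'-{\rm sign}(u+u_0)\ln\frac{|u+u_0|\cosh\eta}{u_\perp}.
$$
We therefore need the two integrals
$$
\begin{aligned}
E&=\int_{-1}^1du\;u\,{\rm artanh}\,u'=\int_{|Y-\eta|}^{Y+\eta}dy\,\frac{\cosh Y\cosh y-\cosh\eta}{2\sinh^2Y\sinh\eta},\\
F&=\int_{-1}^1du\;u\,{\rm sign}(u+u_0)\ln\frac{|u+u_0|\cosh\eta}{u_\perp}.
\end{aligned}
$$
The second form of $E$ follows by partial integration and the change of variable $u\to y$. The results are
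$$
\begin{aligned}
\eta<Y:&\quad E=\frac{\cosh^2Y-\eta\coth\eta}{\sinh^2Y},& F&=u_0^2+(1-u_0^2)\ln\cosh\eta,\\
\eta>Y:&\quad E=\coth\eta\;\frac{\sinh Y\cosh Y-Y}{\sinh^2Y},\quad& F&=u_0-(u_0^2-1)\,{\rm artanh}\frac1{u_0}.
\end{aligned}\tag{4.6}
$$

In both regions the last term of (4.5) gives
$$
\int du\,\frac{u_\perp}{u'_\perp}(1-|u'|)=\int_{|Y-\eta|}^{Y+\eta}\frac{dy\,\sinh^2y}{\sinh^2Y\sinh\eta}-\cosh\eta\int du\,|u+u_0|=\frac E{\cosh\eta}.
$$
Using $\cosh\eta=(1+x)/(2\sqrt x)$, we obtain (4.1) for $I=A$ with
$$
a_A=\min(u_0^2,1),\qquad b_A=(1-x)^2(1-a_A-2E)+2(1+x^2)F.\tag{4.7}
$$

### 4.3 The logarithmic limit

For the tree-level quark decay, $e^{-2Y}=r\equiv Q^2/m_b^2$. Up to a common factor, and for real Wilson coefficients,
$$
\begin{aligned}
H_T^{(0)}&=(1-r)^2\big[2r\,(C_9^2+C_{10}^2)+8C_7C_9+8C_7^2/r\big],\\
H_L^{(0)}&=(1-r)^2\big[C_9^2+C_{10}^2+4C_7C_9+4C_7^2\big],\\
H_A^{(0)}&=-(1-r)^2\big[4r\,C_9C_{10}+8C_7C_{10}\big].
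\end{aligned}\tag{4.8}
$$
With $\hat s=q^2/m_b^2=xr$ one has
$$
1-a_A=\frac{4(x-r)(1-\hat s)}{(1+x)^2(1-r)^2}\,\theta\big(x-\sqrt{\hat s}\big).
$$
The coefficient of $L$ in $H_A$ is then the integral of a rational function. For the $C_7C_{10}$ term, the relative correction is
$$
\frac{2\alpha}\pi L\,\bigg[\frac{7-16\sqrt{\hat s}+9\hat s}{4(1-\hat s)}+\ln\big(1-\sqrt{\hat s}\big)+\frac{1+3\hat s}{1-\hat s}\ln\frac{1+\sqrt{\hat s}}2-\frac{\hat s\ln\hat s}{1-\hat s}\bigg].
$$
This reproduces the mass logarithm in $\omega^{\rm(em)}_{710,A}$ of [2]. The function $\omega^{\rm(em)}_{910,A}$ is reproduced in the same way. For $H_T$ and $H_L$, ref. [2] provides fits, with which we compare in table 1.

## 5 Resummation of the collinear logarithms

We now allow any number of real and virtual photons on the lepton line, but no additional lepton pairs or closed loops. For a distribution $f$ on $[0,1]$, define the smeared weight
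$$
W_f(p_+,p_-)=\int_0^1d\xi_+\,d\xi_-\,f(\xi_+)\,f(\xi_-)\,W(\xi_+p_+,\xi_-p_-).\tag{5.1}
$$
The rescaling multiplies $q^2$ by $\xi_+\xi_-$, and the energies $v\cdot p_\pm=\frac12\sqrt{q^2}\,(\cosh y\mp z\sinh y)$ by $\xi_\pm$. Thus $W_f$ is again a function of $q^2$, $y$ and $z$, and it vanishes below the lower $q^2$ cut of $W$. Rescalings commute, so $W_{f\otimes g}=(W_f)_g$.

The cut on $q^2$ keeps both leptons energetic and separated in angle. We can therefore use the standard factorisation of mass singularities into perturbative fragmentation functions [17, 18]. It states that
$$
\Gamma[W]=\hat\Gamma[W_D],\qquad D=U\otimes d.\tag{5.2}
$$
Here $\hat\Gamma$ is the massless $\overline{\rm MS}$-subtracted rate at a fixed hard scale $\mu$. The initial condition $d=\delta(1-\xi)+{\cal O}(\alpha)$ is taken at the scale $m_\ell$. Neither depends on $m_\ell$. The coupling does not run in the photonic sector, so the evolution kernel has the moments
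$$
\int_0^1d\xi\,\xi^{N-1}U(\xi)=\exp\bigg\{\ln\frac{\mu^2}{m_\ell^2}\int_0^1d\xi\,\xi^{N-1}\Big[\frac\alpha{2\pi}P(\xi)+\Big(\frac\alpha{2\pi}\Big)^2P^{(1,\gamma)}(\xi)\Big]\bigg\}.\tag{5.3}
$$
The photonic part of the two-loop time-like splitting function is [18]
$$
\begin{aligned}
P^{(1,\gamma)}(\xi)={}&\Big(\frac38-\frac{\pi^2}2+6\zeta(3)\Big)\delta(1-\xi)+2\,\frac{1+\xi^2}{1-\xi}\Big[\ln\xi\ln(1-\xi)-\ln^2\xi-{\rm Li}_2(1-\xi)\Big]\\
&+\tfrac12(1+\xi)\ln^2\xi+2\xi\ln\xi-3\xi+2.
\end{aligned}
$$

The remaining ingredient at next-to-leading logarithmic accuracy is the ${\cal O}(\alpha)$ hard function for an arbitrary weight. Section 3 supplies it. To see this, write (5.2) as $\Gamma[W]=G[W_U]$, where the functional $G[W]=\hat\Gamma[W_d]$ is independent of $m_\ell$. At first order in $\alpha$, both sides are linear in $\ln m_\ell$. We may therefore compare them at the formal value $m_\ell=\mu$, where $U=\delta(1-\xi)$. This fixes $G$ through ${\cal O}(\alpha)$ and gives
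$$
\boxed{\;\Gamma[W]=\Gamma_0[W_U]+\frac\alpha\pi\,\Gamma_1[W_U]\Big|_{m_\ell\to\mu}\;}\tag{5.4}
$$
with $\Gamma_1$ from (3.6), (3.11) and (3.12).

The ${\cal O}(\alpha^2)$ part of $G$ and the three-loop splitting function first contribute at order $\alpha^nL^{n-2}$. Equation (5.4) therefore contains all photonic terms $\alpha^nL^n$ and $\alpha^nL^{n-1}$ of the leptonic class, to all orders in QCD.

The first term of (5.4) can be expressed through the functions of section 4. For back-to-back leptons, the rescaled pair moves along the lepton axis with rapidity $\eta=\frac12|\ln(\xi_+/\xi_-)|$. This is the geometry of (3.1), with the polar axis along the softer lepton. The angular integral is $\int du\,w_\sigma(u)W(u')$, which is the coefficient of $(1+x^2)L$ computed above. Hence $\Gamma_0[W_U]$ contributes
$$
\begin{pmatrix}H_T\\H_L\\H_A\end{pmatrix}=\int\frac{d\xi_+d\xi_-}{\xi_+\xi_-}\,U(\xi_+)U(\xi_-)\int dY
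\begin{pmatrix}1-a_T&a_L&0\\a_T&1-a_L&0\\0&0&1-a_A\end{pmatrix}
\begin{pmatrix}h_T\\h_L\\h_A\end{pmatrix},\tag{5.5}
$$
with the $h_I$ evaluated at $Q^2=q^2/(\xi_+\xi_-)$. The corrections to $H_{T,L,A}$ found in [2] are the first-order term of (5.5), for $\mu=m_b$ and lowest-order $h_I$.

## 6 Phenomenological results

We estimate the size of the new ${\cal O}(\alpha)$ terms with the tree-level input (4.8). For each product of Wilson coefficients we write
$$
\Delta_T=(L-1)\,T_1-T_0,
$$
where $T_1$ comes from the $a_I$ and $T_0$ from the $b_I$ in (4.2). These one-dimensional integrals were evaluated by hand, as described in the appendix.

The coefficient $T_1$ can also be extracted from the fits in [2], whose correction to $H_L$ equals $\frac\alpha\pi\ln(m_b^2/m_\ell^2)\,[P\otimes H_L^{(0)}-T_1]$. All nine values in table 1 agree with those fits within 0.3%.

| $\hat s$ | $T_1$ for $C_{9,10}^2$ | $T_1$ for $C_7C_9$ | $T_1$ for $C_7^2$ | $T_0$ for $C_{9,10}^2$ | $T_0$ for $C_7C_9$ | $T_0$ for $C_7^2$ |
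|---|---|---|---|---|---|---|
| 0.0625 | 3.278 (3.280) | 19.62 (19.61) | 46.5 (46.4) | 6.54 | 48.0 | 152 |
| 0.16 | 1.700 (1.700) | 9.05 (9.04) | 14.63 (14.60) | 3.86 | 24.0 | 47.3 |
| 0.25 | 1.110 (1.109) | 5.54 (5.53) | 7.71 (7.70) | 2.72 | 15.3 | 24.8 |

*Table 1. Coefficients of the transfer from $H_L$ to $H_T$. The values in parentheses follow from the fits in [2]. The coefficients $T_0$ are new.*

For the dominant $C_{9,10}^2$ term at $\hat s=0.16$, the table gives
$$
\Delta_T=1.70\,\Big[\ln\frac{m_b^2}{m_\ell^2}-5.1\Big].\tag{6.1}
$$
The logarithm is 7.6 for muons and 18.3 for electrons. For muons, the constant cancels two thirds of it.

Table 2 shows the full correction (4.1). We use the representative constant values $C_7=-0.32$, $C_9=4.3$ and $C_{10}=-4.2$, with $m_b=4.8$ GeV and $\alpha=1/137$.

| $q^2$ [GeV$^2$] | $H_T$, muons | $H_T$, electrons | $H_L$, muons | $H_L$, electrons |
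|---|---|---|---|---|
| 1.44 | $32\to9$ | $77\to54$ | $-3.4\to+0.5$ | $-8.2\to-4.3$ |
| 3.69 | $29\to13$ | $70\to53$ | $-3.4\to-0.3$ | $-8.3\to-5.2$ |
| 5.76 | $13\to7$ | $32\to25$ | $-4.0\to-1.1$ | $-9.7\to-6.7$ |

*Table 2. Relative QED corrections in percent. The first number keeps only $\ln(m_b^2/m_\ell^2)$. The second is the complete leptonic ${\cal O}(\alpha)$ result.*

Quadratic interpolation of the three points gives an estimate for the window $1<q^2<6\ {\rm GeV}^2$. The correction to $H_T$ falls from about 26% to 10% for muons, and from about 63% to 47% for electrons. The prediction for $H_T$ itself decreases by about 13% and 10%, respectively. For comparison, the predictions of [5],
$$
{\cal H}_T[1,6]_{\mu\mu}=(4.08\pm0.34)\cdot10^{-7},\qquad {\cal H}_T[1,6]_{ee}=(5.42\pm0.46)\cdot10^{-7},
$$
have total uncertainties of about 8%.

The new terms also bear on the comparison with PHOTOS in [2]. There, the correction to $H_T$ for electrons was 14.1% of the low-$q^2$ rate analytically, but only 8.0% in the Monte Carlo sample. Our estimate reduces the analytic correction by a factor of about 0.74, which removes more than half of this difference. The sample also contains multiple emissions and uses a different hadronic model, so exact agreement is not expected.

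## 7 Conclusion

We have computed the leptonic ${\cal O}(\alpha)$ correction to the angular distribution of $\bar B\to X_s\ell^+\ell^-$ without the collinear approximation. Equations (3.10)–(3.12) cover every angular weight and allow for a hadronic mass cut. Section 4 gives elementary kernels for $H_T$, $H_L$ and $H_A$, and (5.4) adds the leading and next-to-leading photonic logarithms to all orders. Since the hadronic tensor is arbitrary, the formulas also give the leptonic corrections to exclusive modes, once the hadronic decay angles are integrated out.

The logarithmic approximation overestimates the QED correction to $H_T$ at low $q^2$, by a factor of about 2.5 for muons. Our numbers use tree-level hadronic input and are not a new Standard Model prediction. Such a prediction requires folding the kernels with the QCD-corrected $h_I$ and evaluating (5.4) numerically, which we have not done. Quark–lepton interference, additional lepton pairs and terms suppressed by powers of the lepton mass lie outside the present calculation.

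## A Numerical integrals

We integrate (4.2) in $\tau=-\ln x$ with step $h=-\frac18\ln\hat s$. The nodes are $x_k=\hat s^{k/8}$, where $\eta=kh/2$ and $Y=(8-k)h/2$. The integrands $f(\tau)$ vanish at $k=0$ and $k=8$.

We use the trapezoidal rule with two corrections. The first is the end-point term $h^2f'(0)/12$, with the slope estimated from the first nodes. The second arises at $\eta=Y$, where $I_1$ contains the term
$$
\frac{2\sqrt{\hat s}}{(1-\sqrt{\hat s})^2}\,(\tau-\tau_4)^2\ln|\tau-\tau_4|.
$$
If this structure has coefficient $g$ in $f$, we subtract $\zeta(3)\,g\,h^3/(2\pi^2)$. The integrands of $T_0$ are as smooth as those of $T_1$, so we expect a similar accuracy for both. Table 3 lists the kernels for $\hat s=0.16$.

| $x$ | $I_1$ | $I_2$ | $\sqrt x\,I_3$ | $a_L$ | $b_L$ | $-a_T$ | $-b_T$ |
|---|---|---|---|---|---|---|---|
| 0.7953 | 0.66098 | 0.52561 | 0.11452 | 0.058 | 0.145 | 0.014 | 0.134 |
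| 0.6325 | 0.64014 | 0.49672 | 0.08712 | 0.275 | 0.614 | 0.062 | 0.502 |
| 0.5030 | 0.59190 | 0.43215 | 0.04763 | 0.759 | 1.583 | 0.181 | 1.178 |
| 0.4000 | 0.46622 | 0.30633 | −0.00426 | 1.703 | 3.479 | 0.652 | 2.951 |
| 0.3181 | 0.19889 | 0.14521 | −0.01685 | 2.911 | 6.264 | 2.053 | 6.827 |
| 0.2530 | 0.06199 | 0.04810 | −0.00691 | 3.639 | 7.774 | 2.715 | 8.059 |
| 0.2012 | 0.01098 | 0.00873 | −0.00129 | 3.934 | 8.104 | 2.950 | 8.160 |

*Table 3. Values of (4.3) and (4.4) at the nodes for $\hat s=0.16$.*

Table 2 also requires the elementary convolutions $P\otimes[r^j(1-r)^2]$, given in table 4.

| $\hat s$ | $j=-1$ | $j=0$ | $j=1$ |
|---|---|---|---|
| 0.0625 | −6.250 | 1.397 | 0.4025 |
| 0.16 | −4.070 | 0.2539 | 0.3003 |
| 0.25 | −2.971 | −0.2072 | 0.1499 |

*Table 4. Values of $P\otimes[r^j(1-r)^2]$.*
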